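\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Ef}{E_{\rm f}}
\newcommand{\bEf}{\bar E_{\rm f}}
\newcommand{\Fun}{F_{\rm un}}
\newcommand{\Tun}{T_{\rm un}}
\newcommand{\Tco}{T_{\rm co}}
\DeclareMathOperator{\mmse}{mmse}

\begin{document}

\title{A Short Proof of Threshold Saturation\\ for Spatially Coupled Sparse Superposition Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sparse superposition codes can be decoded over a general memoryless channel by generalized approximate message passing. Barbier, Dia and Macris showed that, with spatial coupling, the state evolution of this decoder succeeds up to the potential threshold of the underlying ensemble. We give a short proof of their theorem. It takes the running maximum of a fixed point profile and compares two Riemann sums. No auxiliary recursion, coupled potential, Taylor expansion or continuum limit is needed. The proof covers every section size, non-symmetric couplings, and channels with or without an error floor. It also gives a stronger statement: the error floor is reached exactly at a finite coupling window, the sufficient window is explicit, and the hypotheses on the derivatives of the effective noise and on the smoothness of the coupling can be dropped.
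\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{parse} superposition (SS) codes were proposed by Joseph and Barron \cite{JB} for the additive white Gaussian noise (AWGN) channel. Decoding them is a structured compressed sensing problem, which approximate message passing solves efficiently at low enough rates \cite{BK}. The generalized version of this algorithm (GAMP) \cite{Rangan} handles other memoryless channels. Its mean-square error (MSE) is predicted by a deterministic recursion called state evolution (SE).

Spatial coupling \cite{FZ} raises the threshold of such recursions to a value fixed by the potential function of the uncoupled system. This effect, called \emph{threshold saturation}, was first proved for low-density parity-check codes \cite{KRU11}. Barbier, Dia and Macris established it for SS codes, first on the AWGN channel \cite{BDM16} and then on general memoryless channels \cite{BDM}. The latter result is the main theorem of \cite{BDM} (Section V-B there) and the subject of this paper.

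The proof in \cite{BDM} follows the potential method of Yedla, Jian, Nguyen and Pfister \cite{YJNP}, which remains the standard short route to such results (see \cite{PHV,KasaiBMS} for recent uses). One builds a modified recursion with a monotone fixed point, and a coupled potential that is stationary there. One then shifts the fixed point and estimates the change of potential twice, by telescoping and by a second order Taylor expansion. The theorem of \cite{YJNP} assumes uniform coupling and update functions with bounded derivatives. The couplings of \cite{BDM} need not even be symmetric, and for binary input channels one update function is unbounded. As a result, \cite{BDM} needs an argument on the shape of the profile, growth conditions on two derivatives, and a long Hessian estimate.

A second family of proofs works in a spatial continuum \cite{DJM,KRU15,Kasai}. Kudekar, Richardson and Urbanke \cite{KRU15} integrate along a monotone fixed point to recover the uncoupled potential, and use this to construct traveling waves. Kasai \cite[Lemma 3.1]{Kasai} recently gave a short identity of this kind for any monotone profile. Both papers use even kernels, and both must construct a monotone profile and then return from the continuum to the lattice. For large section size one can also follow the decoding wave directly \cite{RHV,LXH}, but this does not locate the threshold at a fixed section size.

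In this work we argue directly on a fixed point of the original finite system, whatever its shape. The proof rests on two observations. First, the running maximum of the profile is monotone, and it satisfies the fixed point equation as an inequality at every position where it increases. Second, a weighted sum of these inequalities compares two Riemann sums, and the two corresponding integrals differ by an increment of the uncoupled potential. The discretization error telescopes, so monotonicity is enough to bound it. The whole argument is Lemma~\ref{lem:key}.

Testing a front against its own increments is a classical device for bistable equations (see, e.g., \cite{BFRW}), and it underlies \cite{YJNP,DJM,KRU15,Kasai}. The closest computation to ours is Kasai's, whose exchange of integrals is the continuum form of our exchange of sums. For a unimodal profile, our running maximum is the saturated profile of \cite{BDM16,BDM}. What we add is that neither unimodality nor a modified recursion is needed, and that the computation can be done on the lattice without taking a derivative.

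Section~\ref{sec:codes} recalls the ensembles, and Section~\ref{sec:SE} the recursions and the potential. Section~\ref{sec:sat} proves threshold saturation and compares the statement with that of \cite{BDM}. Section~\ref{sec:concl} concludes. No lemma of \cite{BDM} is assumed. The only outside tools are the I-MMSE relation \cite{GSV} and standard properties of mutual information.

\section{Code ensembles}\label{sec:codes}

\subsection{The underlying ensemble}
A message consists of $L$ sections, each drawn uniformly from the standard basis of $\mathbb{R}^B$, where $B\ge2$. It is multiplied by an $M\times LB$ matrix with i.i.d.\ $\cN(0,1/L)$ entries, so the rate is $R=L\log_2(B)/M$. Each component $x$ of the codeword goes through a memoryless channel with real output and transition density $P_{\rm out}(y|x)$. For discrete outputs, integrals over $y$ are sums.

\subsection{The spatially coupled ensemble}
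The matrix is now cut into $\Gamma\times\Gamma$ blocks, and the entries of block $(r,c)$ have variance $J_{r,c}\Gamma/L$. Given a coupling window $w$ and a design function $g_w$ supported on $[-1,1]$, put $j_k=g_w(k/w)/(2w+1)$ for $k\in\mathbb{Z}$. The conditions imposed on $g_w$ in \cite{BDM} include
\begin{equation}\label{eq:kernel}
\sum_k j_k=1,\qquad 0\le j_k\le\kappa:=\frac{\bar g}{2w+1},
\end{equation}
with $\bar g$ independent of $w$. We use no others. The variances are $J_{r,c}=\gamma_r\,j_{c-r}$, where $\gamma_r$ makes row $r$ sum to one. In particular,
\begin{equation}\label{eq:bulk}
J_{r,c}=j_{c-r}\qquad\text{for } w<r\le\Gamma-w.
\end{equation}
The decoder is given the first $4w$ and the last $4w$ blocks of the message.

\section{State evolution and potential formulation}\label{sec:SE}

The definitions in this section are those of \cite[Sec.~IV]{BDM}, written in terms of inverse variances. Entropies and mutual informations are in nats, and $\mmse(\bA|\bV)=\EE\|\bA-\EE[\bA|\bV]\|^2$.

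\subsection{State evolution of the underlying system}
For $E\in[0,1]$, let $P_E\sim\cN(0,1-E)$. Let $X$ be the sum of $P_E$ and an independent $\cN(0,E)$ variable, and let $Y$ be the channel output for the input $X$. The law of $(X,Y)$ does not depend on $E$. For $E>0$, the density of $Y$ given $P_E=p$ is $f(y|p,E)=\int P_{\rm out}(y|x)\,\cN(x|p,E)\,dx$.

\begin{definition}[Effective noise]
The inverse of the effective noise variance is the averaged Fisher information
\[
h(E)=\Sigma^{-2}(E):=\frac1R\,\EE\int\frac{(\partial_pf(y|P_E,E))^2}{f(y|P_E,E)}\,dy .
\]
\end{definition}

\begin{assumption}[Continuity]\label{ass:cont}
The function $\Sigma$ is continuous on $[0,1]$, its value at $0$ being defined as a limit.
\end{assumption}

This is part of Assumption 1 of \cite{BDM}. We allow $\Sigma(0)=0$, that is $h(0)=\infty$, and use the convention $0\cdot\infty=0$.

\begin{definition}[SE of the underlying system]
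Let $\bS$ be a random section and let $\bZ\sim\cN(0,\mathbf{I}_B)$ be independent of it. For $q\ge0$ put
\[
\bV_q=\sqrt{q\log_2B}\;\bS+\bZ,\qquad m(q)=\mmse(\bS|\bV_q),
\]
and set $m(\infty)=0$. The SE operator is $\Tun(E)=m(h(E))$.
\end{definition}

\begin{lemma}\label{lem:mono}
The functions $m$ and $h$ are non-increasing. Moreover $m$ is continuous on $[0,\infty]$, $0\le m\le1-1/B$, and $h(E)\le1/(RE)$.
\end{lemma}

\begin{IEEEproof}
Up to scaling, lowering $q$ adds independent noise to $\bV_q$. So $m$ is non-increasing, and $m(0)=1-1/B$. With $\rho=q\log_2B$, the posterior mean of $\bS$ is the probability vector proportional to $(e^{\rho S_i+\sqrt\rho Z_i})_{i\le B}$. It is continuous in $q$ and tends to $\bS$ as $q\to\infty$, so $m$ is continuous by dominated convergence.

Differentiating the Gaussian density gives $\partial_p\ln f(Y|P_E,E)=\EE[X-P_E|Y,P_E]/E$. Since $\EE(X-P_E)^2=E$, it follows that
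\begin{equation}\label{eq:hmmse}
R\,h(E)=\frac{E-\mmse(X|Y,P_E)}{E^2}\le\frac1E .
\end{equation}
Monotonicity of $h$ is the usual data processing argument. For $0<E<E'\le1$ we have $f(y|p,E')=\EE f(y|p+G,E)$ with $G\sim\cN(0,E'-E)$, and likewise for $\partial_pf$. By the Cauchy--Schwarz inequality,
\[
\frac{(\partial_pf(y|p,E'))^2}{f(y|p,E')}\le\EE\,\frac{(\partial_pf(y|p+G,E))^2}{f(y|p+G,E)} .
\]
Integrating over $y$ and over $p\sim\cN(0,1-E')$ gives $h(E')\le h(E)$.
\end{IEEEproof}

Thus $\Tun$ is a non-decreasing map of $[0,1]$ into itself. The orbit of any $E$ is monotone and has a limit $\Tun^{(\infty)}(E)$.

\begin{definition}[MSE floor and basin of attraction]
The MSE floor is $\Ef=\Tun^{(\infty)}(0)<1$. Its basin of attraction is $\mathcal{V}_0=\{E\in[0,1]:\Tun^{(\infty)}(E)=\Ef\}$.
\end{definition}

\subsection{State evolution of the coupled system}

\begin{definition}[SE of the coupled system]
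For a profile $\bE\in[0,1]^\Gamma$, set
\begin{equation}\label{eq:Tco}
[\Tco(\bE)]_r=\sum_{c=1}^\Gamma J_{r,c}\;m\Big(\sum_{r'=1}^\Gamma J_{r',c}\,h(E_{r'})\Big)\qquad\text{for }3w<r\le\Gamma-3w,
\end{equation}
and $[\Tco(\bE)]_r=0$ at the remaining, pinned, positions. The iteration starts from the value $1$ at all unpinned positions.
\end{definition}

By Lemma~\ref{lem:mono} and Assumption~\ref{ass:cont}, $\Tco$ is a continuous order preserving map of $[0,1]^\Gamma$ into itself. The first iteration cannot increase any component. Hence the iterates decrease to a fixed point $\bE^{(\infty)}$, which is also the limit reached from the all-ones profile.

\begin{definition}[Threshold of the coupled ensemble]
\[
R_{\rm co}=\liminf_{w\to\infty}\,\liminf_{\Gamma\to\infty}\,\sup\{R>0: E^{(\infty)}_r\le\Ef\text{ for all }r\}.
\]
\end{definition}

\subsection{Potential formulation}

\begin{definition}[Potential function, free energy gap and potential threshold]\label{def:pot}
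The potential of the underlying ensemble is
\begin{equation}\label{eq:pot}
\Fun(E)=-\frac{E\,h(E)}{2\ln2}+\frac{H(Y|P_E)}{R\ln2}-\frac{H(\bS|\bV_{h(E)})}{\ln B},
\end{equation}
where the last term is read as a limit if $h(E)=\infty$. The free energy gap and the potential threshold are
\[
\Delta\Fun=\inf_{E\notin\mathcal{V}_0}\big(\Fun(E)-\Fun(\Ef)\big),\qquad R_{\rm pot}=\sup\{R>0:\Delta\Fun>0\},
\]
with $\inf\emptyset=\infty$.
\end{definition}

The first two terms of \eqref{eq:pot} form the energy $U_{\rm un}$ of \cite{BDM}. The last fraction is the entropy $S_{\rm un}$ used there, namely $\EE\log_B(1+\sum_{i\ge2}e^{\sqrt\rho(Z_i-Z_1)-\rho})$ with $\rho=h(E)\log_2B$. As in \cite{BDM}, the potential is understood to be real valued, which means that $H(Y|P_E)$ is finite for $E\in[0,1]$.

The next lemma is the familiar description of a potential as a difference of two areas. It concerns only the uncoupled system.

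\begin{lemma}\label{lem:area}
The function $\Fun$ is continuous on $[0,1]$. For $0<a\le b\le1$,
\begin{equation}\label{eq:area}
(2\ln2)\big(\Fun(b)-\Fun(a)\big)=\int_a^b x\,d(-h)(x)-\int_{h(b)}^{h(a)}m(q)\,dq ,
\end{equation}
where the first integral is a Riemann--Stieltjes integral.
\end{lemma}

\begin{IEEEproof}
This is a consequence of the I-MMSE relation. The computation is in the Appendix.
\end{IEEEproof}

\section{Threshold saturation}\label{sec:sat}

We show that along a fixed point profile the uncoupled potential can rise only by $O(1/w)$. A profile that exceeds the floor would have to climb the free energy gap, which is impossible for large $w$.

\subsection{Properties of the coupled system}
Let $\bE$ be any fixed point of $\Tco$, extended by zero to all of $\mathbb{Z}$. From now on sums run over $\mathbb{Z}$, and each has finitely many non-zero terms. If $E_r>0$, then $r$ is not pinned. The rows $r'$ that contribute to \eqref{eq:Tco} are within distance $2w$ of $r$, so \eqref{eq:bulk} applies to all of them. Therefore
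\begin{equation}\label{eq:fp}
E_r=\sum_c j_{c-r}\;m\Big(\sum_{r'}j_{c-r'}\,h(E_{r'})\Big)\qquad\text{whenever }E_r>0 .
\end{equation}
Since $h$ and $m$ are non-increasing, the right-hand side can only grow if $\bE$ is replaced by a larger profile.

\subsection{Proof of threshold saturation}

\begin{lemma}\label{lem:key}
Let $\bE$ be a fixed point of $\Tco$ and let $b=\max_rE_r$. For every $0<a\le b$,
\[
(2\ln2)\big(\Fun(b)-\Fun(a)\big)\le\kappa\,h(a).
\]
\end{lemma}

\begin{IEEEproof}
Define the running maximum started at $a$, and two sequences derived from it:
\[
x_r=\max\Big(a,\;\max_{r'\le r}E_{r'}\Big),\qquad d_r=h(x_{r-1})-h(x_r)\ge0,\qquad q_c=\sum_rj_{c-r}\,h(x_r).
\]
In finitely many steps, $x_r$ increases from $a$ to $b$ and $q_c$ decreases from $h(a)<\infty$ to $h(b)$. So these two sequences partition the two intervals of integration in \eqref{eq:area}. Since $\sum_rd_r\le h(a)$, the bound \eqref{eq:kernel} shows that the second partition is fine:
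\begin{equation}\label{eq:mesh}
0\le q_{c-1}-q_c=\sum_rj_{c-r}\,d_r\le\kappa\,h(a).
\end{equation}

If $d_r>0$, the running maximum increases at $r$, so $x_r=E_r>0$. Also $E_{r'}\le x_{r'}$ for all $r'$. Hence \eqref{eq:fp} gives
\[
x_r\le\sum_cj_{c-r}\,m(q_c)\qquad\text{whenever }d_r>0 .
\]
Multiply by $d_r$, sum over $r$, and use the equality in \eqref{eq:mesh}. As $\sum_rx_rd_r$ is an upper sum for the first integral in \eqref{eq:area}, we get
\[
\int_a^bx\,d(-h)(x)\;\le\;\sum_rx_rd_r\;\le\;\sum_cm(q_c)\,(q_{c-1}-q_c).
\]
The second integral is at least its lower sum:
\[
\int_{h(b)}^{h(a)}m(q)\,dq\;\ge\;\sum_cm(q_{c-1})\,(q_{c-1}-q_c).
\]
Subtracting,
\[
(2\ln2)\big(\Fun(b)-\Fun(a)\big)\le\sum_c\big(m(q_c)-m(q_{c-1})\big)\,(q_{c-1}-q_c).
\]
The first factors on the right are non-negative and add up to $m(h(b))-m(h(a))\le1$. The second factors are at most $\kappa\,h(a)$ by \eqref{eq:mesh}.
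\end{IEEEproof}

Because $h(\Ef)$ may be infinite, we apply the lemma at a level slightly above the floor. We choose it as in \cite{BDM}.

\begin{definition}[Pseudo error floor]\label{def:pseudo}
Suppose that $\Delta\Fun>0$ and fix $0<\eta<1$. Let $\delta>0$ be such that $|\Fun(E)-\Fun(\Ef)|\le\eta\,\Delta\Fun$ whenever $|E-\Ef|\le\delta$; it exists by Lemma~\ref{lem:area}. A pseudo error floor is a number $\bEf=\Ef+\epsilon\le1$ with $0<\epsilon<\delta$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $R$ be a rate with $\Delta\Fun>0$, and let $\eta$ and $\bEf=\Ef+\epsilon$ be as in Definition~\ref{def:pseudo}. Suppose that
\begin{equation}\label{eq:w}
w>\frac{\bar g\;h(\bEf)}{(4\ln2)(1-\eta)\,\Delta\Fun}.
\end{equation}
Then, for every $\Gamma$, every fixed point $\bE$ of $\Tco$ satisfies $E_r\le\Ef$ for all $r$. In particular, this holds for $\bE^{(\infty)}$.

If $h(E)\le C/(RE^\beta)$ on $(0,1]$ for some $C,\beta>0$, the same conclusion holds whenever
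\begin{equation}\label{eq:wBDM}
w>\frac{K}{(\Ef+\epsilon)^{2\beta}\,R\,(1-\eta)\,\Delta\Fun},\qquad K=\frac{C\bar g}{4\ln2}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Suppose that $b=\max_rE_r>\Ef$. Apply \eqref{eq:fp} at a position where the maximum is attained, and replace $\bE$ on the right by the constant $b$. This gives $b\le\Tun(b)$. So the orbit of $b$ is non-decreasing and cannot converge to $\Ef$. Thus $b\notin\mathcal{V}_0$, the gap is finite, and
\[
\Fun(b)-\Fun(\Ef)\ge\Delta\Fun>\eta\,\Delta\Fun .
\]
By the choice of $\delta$, this forces $b>\Ef+\delta>\bEf$. Lemma~\ref{lem:key} with $a=\bEf$ now yields
\[
(1-\eta)\,\Delta\Fun\le\Fun(b)-\Fun(\bEf)\le\frac{\kappa\,h(\bEf)}{2\ln2}\le\frac{\bar g\,h(\bEf)}{(4\ln2)\,w},
\]
which contradicts \eqref{eq:w}. Finally, \eqref{eq:wBDM} implies \eqref{eq:w} because $R\,h(\bEf)\le C\bEf^{-\beta}\le C\bEf^{-2\beta}$.
\end{IEEEproof}

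\begin{corollary}\label{cor:main}
The threshold of the coupled ensemble satisfies $R_{\rm co}\ge R_{\rm pot}$.
\end{corollary}

\begin{IEEEproof}
Fix a rate $R$ with $\Delta\Fun>0$, and fix $\eta$ and $\bEf$. The right-hand side of \eqref{eq:w} is finite and depends on neither $w$ nor $\Gamma$. So for all large $w$ and all $\Gamma$ we have $E_r^{(\infty)}\le\Ef$ at every position, whence $R_{\rm co}\ge R$. Take the supremum over such $R$.
\end{IEEEproof}

\subsection{Discussion}
Theorem~\ref{thm:main} contains the main theorem of \cite{BDM}. That theorem concludes $E_r^{(\infty)}\le\Ef+\epsilon$, which is trivial if $\Ef+\epsilon>1$, from a window condition of the form \eqref{eq:wBDM}. The bound $h(E)\le C/(RE^\beta)$ is part of Assumption 2 there, and the constant $K$ is unspecified and depends on $B$, the design function and the channel. The rate hypothesis is written $R<R_{\rm pot}$ in \cite{BDM}, where it is taken to give $\Delta\Fun>0$. Assuming this positivity directly loses no case: if $\Delta\Fun<0$ there is no $\delta$, and if $\Delta\Fun=0$ no finite $w$ satisfies \eqref{eq:wBDM}.

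The present statement is stronger in three ways. First, it bounds the profile by $\Ef$ rather than $\Ef+\epsilon$. Corollary~\ref{cor:main} therefore needs no limit $\epsilon\to0$, and when $\Ef=0$ a finite window drives the predicted MSE to zero. Second, the design function need not be Lipschitz or bounded away from zero. Only the largest weight matters, as was remarked for symmetric couplings in \cite{YJNP}. Third, $\Sigma$ need not be differentiable and no growth condition has to be checked, since by Lemma~\ref{lem:mono} every channel admits $C=\beta=1$.

If $h(0)<\infty$, we may bound $h(\bEf)$ by $h(0)$ and take $\eta$ arbitrarily small. Then $w>\bar g\,h(0)/((4\ln2)\Delta\Fun)$ suffices, which has the form conjectured in \cite[Sec.~V-C]{BDM}. For the AWGN channel, $h(0)={\rm snr}/R$.

The prior entered Section~\ref{sec:sat} only through \eqref{eq:area} and the fact that $m$ is non-increasing with values in $[0,1]$. The proof therefore applies unchanged to any other section prior with $\EE\|\bS\|^2=1$, with the potential defined by \eqref{eq:area}.

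\section{Conclusion and open challenges}\label{sec:concl}
Threshold saturation for SS codes follows from the monotonicity of the two update functions and one comparison of Riemann sums. Like the theorem of \cite{BDM}, our result is a statement about SE. Whether SE tracks GAMP, and how the codes approach capacity as $B\to\infty$, are separate questions, studied in \cite{RHV,LXH}.

When $h(0)=\infty$, the factor $h(\bEf)$ in \eqref{eq:w} grows as the gap closes. We do not know whether a window of order $1/\Delta\Fun$ suffices in this case, uniformly as $R$ approaches $R_{\rm pot}$. It would also be useful to have an equally short bound on the number of iterations, about which a fixed point argument says nothing.

\appendix[State evolution and potential function]
We prove Lemma~\ref{lem:area}. The differential forms of the identities below are known (see \cite{BDM,LXH}). We derive them from the I-MMSE relation \cite[Theorems 1 and 2]{GSV}: if $\EE\|\bA\|^2<\infty$ and $\bZ$ is an independent standard Gaussian vector, then
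\begin{equation}\label{eq:immse}
I(\bA;\sqrt\rho\,\bA+\bZ)=\frac12\int_0^\rho\mmse(\bA|\sqrt t\,\bA+\bZ)\,dt .
\end{equation}

Taking $\bA=\bS$ and $\rho=q\log_2B$ gives
\begin{equation}\label{eq:in}
\frac{H(\bS|\bV_q)}{\ln B}=1-\frac1{2\ln2}\int_0^qm(u)\,du .
\end{equation}
The left-hand side is non-negative, so $m$ is integrable on $[0,\infty)$.

Now let $0<E<1$ and $\rho=1/E-1$. Given $(X,Y)$, the variable $P_E$ has law $\cN((1-E)X,E(1-E))$. It is therefore a constant multiple of $\sqrt\rho X+Z$, with $Z$ standard Gaussian and independent of $(X,Y)$. The chain rule gives $I(Y;P_E)=I(X;P_E)-I(X;P_E|Y)$. Apply \eqref{eq:immse} to the law of $X$, and to its conditional law given $Y=y$, averaging over $y$. Then substitute $t=1/u-1$ and use $\mmse(X|P_u)=u$ together with \eqref{eq:hmmse}:
\begin{equation}\label{eq:out}
H(Y)-H(Y|P_E)=I(Y;P_E)=\frac12\int_E^1\frac{u-\mmse(X|Y,P_u)}{u^2}\,du=\frac R2\int_E^1h(u)\,du .
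\end{equation}
This is trivially true at $E=1$. It also holds at $E=0$, where $P_0=X$. Indeed $I(Y;P_E)\le I(Y;X)$ by data processing, and $\liminf_{E\to0}I(Y;P_E)\ge I(Y;X)$ because mutual information is lower semicontinuous under weak convergence. Since the entropies are finite, $h$ is integrable on $[0,1]$. Hence $E\,h(E)\le\int_0^Eh(u)\,du\to0$ as $E\to0$.

Inserting \eqref{eq:in} and \eqref{eq:out} in \eqref{eq:pot}, we find for all $E\in[0,1]$
\[
(2\ln2)\,\Fun(E)=\text{const}-E\,h(E)+\int_0^Eh(u)\,du+\int_0^{h(E)}m(q)\,dq .
\]
Each term is continuous on $[0,1]$. Formula \eqref{eq:area} follows from the integration by parts
\[
\int_a^bx\,d(-h)(x)=a\,h(a)-b\,h(b)+\int_a^bh(u)\,du .
\]

\end{document}
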